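# A Joint Sensitivity Analysis Framework for Learning More from Biased Studies Than the Intersection of Their Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized controlled trial (RCT) may recruit unrepresentative participants, and an observational study (OS) may be confounded. Existing methods for combining such studies bound each bias separately, so they cannot exclude an effect that every study tolerates on its own. We show that a joint analysis can, and we determine by how much. Under Rosenbaum-type bounds, with no assumption relating the two hidden biases, the biases of an RCT and an OS for the average treatment effect obey a Pythagorean inequality. If the two studies agree and outcomes are continuous, the sharp joint bounds lie strictly inside both single-study bounds. For any number of studies and any bounds on the correlations between their hidden biases, we give the sharp bounds, and a semidefinite program that determines their worst-case width up to an explicit factor. When a graph records which studies may share a bias, the effective number of studies is a Lovász number. With $K$ unrelated biases of arbitrary directions, the sharp bounds shrink at rate $K^{-1/2}$, even if confounding is unlimited in strength, and we find the exact constant. Finally, we construct a finite-sample confidence interval whose length is within an explicit factor of the best possible in every matched design.

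*Keywords:* Causal inference, generalizability bias, partial identification, sensitivity analysis, triangulation.

## 1 Introduction

### 1.1 Causal inference from several imperfect studies

Investigators trust a causal conclusion more when studies with different weaknesses reach it. This is the argument for replications that vary the likely biases (Rosenbaum, 2001) and for triangulation in epidemiology (Lawlor et al., 2016). It suggests that several biased studies can establish something that none could establish alone, however large.

Current sensitivity analyses do not deliver this. Yu et al. (2024) match an RCT to an OS, conduct a sensitivity analysis in each, and combine the two $p$-values by Fisher's method. They prove that the combined interval is shorter when the two separate confidence limits merge and the confidence level tends to one. Otherwise, as they note, it converges to the tighter separate interval. Lanners et al. (2025) intersect bounds on conditional mean outcomes, and Balaji and Lehmann (2026) construct confidence intervals for the intersection of two studies' bounds. Evidence factors (Karmakar et al., 2019) and the analysis of Lin et al. (2026) also constrain each bias separately. In all of this work, every study may have its worst bias at once.

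The question we address is whether those worst cases can occur in a single population, and what can be learned when they cannot. We obtain five results.

1. The sharp bounds from any collection of RCTs and OSs are attained with one binary hidden covariate per study, and they have a dual formula (Theorem 1).
2. An RCT and an OS constrain each other without any new assumption. Bias in the RCT requires variation in the treatment effect, bias in the OS requires variation in prognosis, and both come out of the same outcome variance. Combining the studies can halve the width of the bounds (Theorem 2).
3. For any collection of studies, a semidefinite program gives the worst-case width up to an explicit factor (Theorem 3).
4. For many studies with unrelated biases, the sharp bounds follow an exact square-root law (Theorem 4).
5. These gains are available with finite-sample coverage, at nearly minimax length (Theorem 5).

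Several ingredients are borrowed. Sharp bounds for one study are developed by Yadlowsky et al. (2022) and Dorn and Guo (2023). Writing a bias as a covariance is standard (Meng, 2018; Huang, 2024). Tosh et al. (2021) use Bessel's inequality to show that unrelated variables cannot all be strongly correlated with one outcome, and Cocci and Plagborg-Møller (2025) maximize a variance over partly known correlations. Our lower bounds use Krivine's (1979) proof of Grothendieck's inequality. The confidence interval follows the duality approach of Donoho (1994) and Armstrong and Kolesár (2018).

### 1.2 Two examples

In the first example, a large RCT and a large OS both report success rates of 60% under treatment and 40% under control. Half of the OS is treated. The RCT can be explained away by a hidden trait that changes the chance of recruitment by a factor of 1.5. The OS can be explained away by a trait that changes the odds of treatment by a factor of 2.25. Yet no population supports both explanations: with biases of these sizes, the average effect is at least 5.7 percentage points.

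In the second example, $K$ such OSs report the same rates. Their hidden determinants of treatment are independent of one another, but may be arbitrarily strong and may affect the outcome in any way. Fifteen such studies are compatible with a zero average effect. Sixteen are not. Section 5 verifies both examples.

## 2 Notation and Framework

A unit in the target population has observed covariates $X$, hidden covariates $U$, and potential outcomes $Y(1),Y(0)\in[0,1]$. We allow $U$ to include the potential outcomes. Except in Sections 3 and 4.5, we condition on one value of $X$. Each study $k=1,\dots,K$ is of one of two types.

* An **RCT** recruits a unit with probability proportional to $1+s_k(U)$, where $Es_k=0$, and then randomizes treatment. Set $(d_{k1},d_{k0})=(1,1)$ and, by convention, $p_k=0$.
* An **OS** samples the population, and a unit is treated with probability $e_k(U)$. Its propensity score $p_k=Ee_k\in(0,1)$ is identified, and we treat it as known. Set $s_k=(e_k-p_k)/\{p_k(1-p_k)\}$ and $(d_{k1},d_{k0})=(1-p_k,-p_k)$.

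We call $s_k$ the *hidden score* of study $k$. For both types, the outcome in arm $z$ has law
$$P_{kz}(A)=E\big[(1+d_{kz}s_k)\,1\{Y(z)\in A\}\big].\tag{1}$$
Write $\mu_z=EY(z)$ and let $\mu_{kz}$ be the mean of $P_{kz}$. Then
$$\mu_{kz}-\mu_z=d_{kz}\operatorname{cov}\{Y(z),s_k\}.\tag{2}$$
The studies *agree* if $P_{kz}$ does not depend on $k$.

**Assumption 1.** Across values of $U$, the recruitment probability in an RCT, or the odds of treatment in an OS, varies by a factor of at most $\Gamma_k\ge1$. We require $\Gamma_k<\infty$ for an RCT and allow $\Gamma_k=\infty$ for an OS.

For an OS, this is the model of Rosenbaum (1987). For an RCT, $\Gamma_k=1$ is selection on observed covariates, as assumed by Yu et al. (2024). The next assumption is optional.

**Assumption 2.** For given $\rho_{jk}=\rho_{kj}\in[0,1]$, $j\ne k$, we have $|Es_js_k|\le\rho_{jk}\operatorname{sd}(s_j)\operatorname{sd}(s_k)$. If $A$ and $B$ are disjoint sets of studies and $\rho$ vanishes on $A\times B$, then $(s_j)_{j\in A}$ is independent of $(s_k)_{k\in B}$.

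Taking $\rho\equiv1$ imposes no restriction. Taking $\rho\equiv0$ makes the scores mutually independent, and we then call the biases *unrelated*. This concerns traits of individuals. The biases (2) are fixed numbers, and they may all have the same sign.

A *population* is a law of $(s_1,\dots,s_K,Y(1),Y(0))$ with centered scores that satisfies both assumptions. It is *compatible* with the data if (1) holds. Our target is $\beta=c_1\mu_1+c_0\mu_0$. The average treatment effect (ATE) has $(c_1,c_0)=(1,-1)$. The effect on the treated in OS $k$ is an identified quantity plus the target with $(c_1,c_0)=(0,-1/p_k)$. The *sharp bounds* $\beta^-$ and $\beta^+$ are the infimum and supremum of $\beta$ over compatible populations, which we assume exist. We write $\beta^\pm_{(k)}$ for the sharp bounds from study $k$ alone.

With $q_k=p_k(1-p_k)$, define
$$b_k=\frac{\Gamma_k-1}{\sqrt{\Gamma_k}+\sqrt{\Gamma_k+q_k(\Gamma_k-1)^2}},\qquad \kappa_k=\frac{\Gamma_k-1}{\Gamma_k+1},$$
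where $b_k=q_k^{-1/2}$ and $\kappa_k=1$ if $\Gamma_k=\infty$. Lemma S1 shows that $b_k$ is the largest possible standard deviation of $s_k$. Let $M\geq 1$ be the smallest number with $b_k\le M\kappa_k$ for all $k$. Since $\Gamma+q(\Gamma-1)^2\ge q(\Gamma+1)^2$,
$$M\le\max_k\min\big\{(\Gamma_k+1)/(2\sqrt{\Gamma_k}),\ q_k^{-1/2}\big\}.$$
For instance, $M\le1.25$ if every $\Gamma_k\le4$, and $M\le 2$ for OSs with $p_k=1/2$ and any $\Gamma_k$. Finally, let $g=\pi/\{2\log(1+\sqrt2)\}=1.782\ldots$.

## 3 Design: Matching Across All the Studies

The studies constrain one another only where they describe the same people. We therefore match across studies as well as across arms, as the triplet design of Yu et al. (2024) does. Matched set $i=1,\dots,I$ has its own covariate value $x_i$ and contains $n_{ikz}\ge0$ units from arm $z$ of study $k$. A subscript $i$ denotes conditioning on $X=x_i$.

**Assumption 3.** Given the design, the outcomes are independent, and those in cell $(i,k,z)$ have law $P_{ikz}$.

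This holds if units are sampled independently and matched exactly without using outcomes. Cells may be as small as one unit. They may also be empty, as when $x_i$ violates a trial's eligibility criteria.

The overall target is $\beta^\star=\sum_{i,z}c_{iz}\mu_{iz}$ with known coefficients. Assumptions 1 and 2 do not link different matched sets, so the sharp bounds for $\beta^\star$ are sums of the bounds within sets.

## 4 Inference: A Joint Sensitivity Analysis

### 4.1 Sharp bounds

Call an interval $[-l,u]$, with $l,u\ge0$, *admissible* for study $k$ if $(1-p_k)l\le1$, $p_ku\le1$ and, when $\Gamma_k<\infty$,
$$l+u\le(\Gamma_k-1)(1-p_ku)\{1-(1-p_k)l\}.\tag{3}$$
The quantity restricted by Assumption 1 is proportional to the increasing function $\{1+(1-p_k)s_k\}/(1-p_ks_k)$ of $s_k$. Comparing its values at $u$ and $-l$ shows that Assumption 1 holds exactly when $s_k$ lies in an admissible interval.

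Let $\mathcal T$ consist of all choices of admissible intervals $[-l_k,u_k]$ and a law $\nu$ on $\{0,1\}^K$ under which the scores $s_k(t)=-l_k+(l_k+u_k)t_k$ are centered and satisfy Assumption 2.

**Theorem 1.** *The sharp bounds are attained by populations in which each score takes at most two values. Moreover,*
$$\beta^+=\max_{\mathcal T}\sum_{z=0}^1\ \inf_{f_1,\dots,f_K}\Big[\sum_k\int f_k\,dP_{kz}+\sum_t\nu(t)\max_{0\le y\le1}\Big\{c_zy-\sum_k\{1+d_{kz}s_k(t)\}f_k(y)\Big\}\Big],$$
*where the $f_k$ are continuous functions on $[0,1]$. Replacing $c$ by $-c$ gives $-\beta^-$.*

For one study, every value in $[\beta^-_{(k)},\beta^+_{(k)}]$ is compatible. Indeed, for a fixed two-valued score, the attainable values form an interval containing $\sum_zc_z\mu_{kz}$.

This shows the limit of separate analyses. If $\beta_0$ lies in every single-study interval, then each study's data have a law that is possible under $\beta=\beta_0$. Valid separate $p$-values are then independent and stochastically no smaller than uniform. Any combination rule that is valid for such $p$-values, including Fisher's, rejects $\beta_0$ with probability at most its level.

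### 4.2 Combining one RCT and one OS

Let study 1 be an RCT and study 2 an OS with propensity score $p$. Write $\beta_k=\mu_{k1}-\mu_{k0}$ and $\sigma_z^2=\operatorname{var}Y(z)$.

**Theorem 2.** *Let $\beta$ be the ATE, let $\Gamma_1,\Gamma_2>1$, and let $\rho_{12}=1$, so that the dependence between the hidden scores is unrestricted.*

*(a) Every population satisfies*
$$\frac{p(1-p)(\beta_1-\beta)^2}{b_1^2}+\frac{(\beta_2-\beta)^2}{b_2^2}\le(1-p)\sigma_1^2+p\sigma_0^2\le\frac14.\tag{4}$$

*(b) Suppose the studies agree and their outcome laws have no atoms. For each $k$ with $\Gamma_k<\infty$, and whatever the other sensitivity parameter,*
$$\beta^-_{(k)}<\beta^-\le\beta^+<\beta^+_{(k)}.$$

*(c) Suppose $p=1/2$ and all four outcome laws are Bernoulli$(1/2)$. Then $\beta^-=-\beta^+$ and, as $\Gamma_2\to1$, uniformly in $\Gamma_1$,*
$$\frac1{\beta^+}=\{1+o(1)\}\Big(\frac1{\beta^+_{(1)}}+\frac1{\beta^+_{(2)}}\Big).$$

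The worst case for the RCT makes $Y(1)$ and $Y(0)$ move in opposite directions, while the worst case for the OS makes them move together. Their joint law is never observed, but it must be the same in both studies. The algebra parallels the Bell inequality of Clauser et al. (1969).

By (b), even an arbitrarily confounded OS strictly improves the bounds from an RCT. By (c), two equally sensitive studies can halve the width. The first inequality in (4) needs only finite variances. If $\rho_{12}=0$, the proof of (b) also applies to two studies of any types and to any $c\neq0$, including the effect on the treated.

### 4.3 Combining any collection of studies

Let $\mathcal H$ be the set of arrays $h_{kz}=d_{kz}b_k\langle\mathbf u_k,\mathbf v_z\rangle$, where the vectors lie in a Hilbert space and satisfy
$$\|\mathbf u_k\|=1,\qquad|\langle\mathbf u_j,\mathbf u_k\rangle|\le\rho_{jk}\ \ (j\neq k),\qquad\|\mathbf v_z\|\le1.$$
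This set is symmetric about zero. It is also compact and convex, because it is a linear image of a compact convex set of Gram matrices. For weights $a=(a_{kz})$, define
$$\|a\|_{\mathcal H}=\max_{h\in\mathcal H}\sum_{k,z}a_{kz}h_{kz},\qquad W=\tfrac12\min\Big\{\|a\|_{\mathcal H}:\sum_ka_{kz}=c_z,\ z=0,1\Big\}.\tag{5}$$
By (S2) below, $W$ is the value of a semidefinite program with a matrix of order $K+2$.

For a graph $\mathcal G$ with positive vertex weights $w_k$, the Lovász number (Lovász, 1979; Knuth, 1994) is
$$\vartheta(\mathcal G,w)=\min\max_k\frac{w_k}{\langle\mathbf u_k,\mathbf v\rangle^2}.$$
The minimum is over unit vectors $\mathbf v,\mathbf u_1,\dots,\mathbf u_K$ with $\mathbf u_j\perp\mathbf u_k$ for distinct nonadjacent $j,k$. When every $\Gamma_k>1$, also put
$$b_{kz}=|d_{kz}|b_k,\qquad R_z=\Big(\sum_kb_{kz}^{-2}\Big)^{-1/2}.$$

**Theorem 3.** *(a) For any data, $\beta^-$ and $\beta^+$ are within $W$ of $\sum_{k,z}a_{kz}\mu_{kz}$, where $a$ solves (5).*

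*(b) If every $P_{kz}$ is Bernoulli$(1/2)$, then*
$$2W\ \ge\ \beta^+-\beta^-\ \ge\ \frac{2W}{gM+\min_kb_k}\ \ge\ \frac{2W}{3M}.$$

*(c) Let every $\Gamma_k>1$. If $\rho\equiv0$, then $2W=\sum_z|c_z|R_z$.*

*(d) Let every $\Gamma_k>1$, let $\beta$ be the ATE, let every OS have $p_k=1/2$, and let every $\rho_{jk}\in\{0,1\}$. Join two studies in $\mathcal G$ when they have the same type and $\rho_{jk}=1$. Then*
$$W=\vartheta(\mathcal G,w)^{-1/2},\qquad w_k=b_{k1}^{-2}.$$

Thus $2W$ is the worst-case width up to a factor that does not depend on $K$ or $\rho$. The factor tends to $g<1.79$ as the biases become small.

In (d), $w_k$ acts as the precision of study $k$ with respect to bias. Studies of one type that may all share a bias are worth the largest of their precisions. Unrelated studies are worth the sum. Five equal OSs, each of which may share a bias with its two neighbors on a cycle, are worth $\sqrt5$ studies, although no three are mutually unrelated. An RCT and an OS are never joined, so they count as unrelated whatever the value of $\rho_{jk}$.

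### 4.4 Many studies with unrelated biases

Let $\rho\equiv0$ and let every $\Gamma_k>1$. Put $\theta_{kz}=R_z/b_{kz}$, so that $\sum_k\theta_{kz}^2=1$. Let $\bar P_z=\sum_k\theta_{kz}^2P_{kz}$ have mean $\bar\mu_z$, and let $\bar\beta=\sum_zc_z\bar\mu_z$. With $\phi$ and $\Phi$ the standard normal density and distribution function, define
$$\mathcal I(v)=\phi\{\Phi^{-1}(v)\},\qquad J(P)=\int_0^1\mathcal I\{P((y,1])\}\,dy.$$

**Theorem 4.** *Consider a sequence of collections of studies with $\max_{k,z}\theta_{kz}\to0$ and $\min(\Gamma_k,1/q_k)\le D$ for a fixed $D$.*

*(a) Uniformly over the data,*
$$\pm(\beta^\pm-\bar\beta)\le\sum_z|c_z|R_z\{J(\bar P_z)+o(1)\},\tag{6}$$
*and equality holds when the studies agree.*

*(b) Suppose the observed outcomes are binary and, for each $z$,*
$$\bar\mu_z\to m_z,\qquad\sum_k\frac{(\mu_{kz}-\bar\mu_z)^2}{b_{kz}^2}\to Q_z<\mathcal I(m_z)^2,\qquad\max_k\frac{|\mu_{kz}-\bar\mu_z|}{b_{kz}}\to0.$$
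*Then equality holds in (6) with $J(\bar P_z)$ replaced by $\{\mathcal I(m_z)^2-Q_z\}^{1/2}$.*

Since $R_z\le(D/K)^{1/2}$, the effect is identified in the limit even if no study is unbiased. An OS with $\Gamma_k=\infty$ is allowed, provided its propensity score stays away from 0 and 1. Part (b) shows that disagreement narrows the bounds, because it uses up part of the association that the outcome can have with independent scores.

With unlimited confounding there is also an exact formula for every $K$. For $K=1$ it gives the bounds of Manski (1990).

**Proposition 1.** *Consider $K$ agreeing OSs with outcome laws $P_z$, a common propensity score $p$, $\Gamma_k=\infty$ and $\rho\equiv0$. Put $r_1=p$ and $r_0=1-p$. Let $\Lambda_z$ be the piecewise linear function through the points*
$$\big(\Pr\{\mathrm{Bin}(K-1,r_z)<j\},\ \Pr\{\mathrm{Bin}(K,r_z)\le j\}\big),\qquad j=0,\dots,K.$$
*The sharp upper bound on $\mu_z$ is $\int_0^1\Lambda_z\{P_z((y,1])\}\,dy$. The lower bound follows by replacing $Y(z)$ with $1-Y(z)$. Either bound in one arm can be attained together with either bound in the other.*

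### 4.5 Confidence intervals

We return to the matched design, with $M$ maximized over matched sets. To allow restrictions across sets, suppose that $(2\mu_{iz}-1)_{i,z}$ belongs to a closed convex set $\mathcal K\subseteq[-1,1]^{2I}$ with $\mathcal K=-\mathcal K$. The default is the whole cube. Another choice bounds by $\Delta$ the difference between the ATE on a trial's support and the overall ATE, which is the ATE version of the generalizability model of Yu et al. (2024).

Let $\bar Y_{ikz}$ be the cell means and let $t_\alpha=\{2\log(2/\alpha)\}^{1/2}$. Choose weights $a_{ikz}$, equal to zero in empty cells, that attain
$$2H=\min_a\Big[\max_{\delta\in\mathcal K}\sum_{i,z}\Big(c_{iz}-\sum_ka_{ikz}\Big)\delta_{iz}+\sum_i\|a_i\|_{\mathcal H_i}+t_\alpha\Big(\sum_{n_{ikz}>0}\frac{a_{ikz}^2}{n_{ikz}}\Big)^{1/2}\Big].\tag{7}$$
This convex program does not involve the outcomes. Its three terms account for extrapolation, hidden bias and sampling error. Put
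$$\hat\beta=\tfrac12\sum_{i,z}c_{iz}+\sum_{n_{ikz}>0}a_{ikz}\big(\bar Y_{ikz}-\tfrac12\big).$$

A second interval uses the whole outcome distributions. Let $L$ be the number of nonempty cells. Place a band of half-width $\{\log(2L/\alpha)/(2n_{ikz})\}^{1/2}$ around each empirical distribution function. Let $C_\alpha$ be the smallest interval containing $\beta^\star$ for all populations in the model whose laws (1) lie in these bands.

**Theorem 5.** *Suppose Assumptions 1–3 hold.*

*(a) In every design, $[\hat\beta-H,\hat\beta+H]$ covers $\beta^\star$ with probability at least $1-\alpha$.*

*(b) Let $\alpha\le0.05$. In every design, any confidence set with coverage $1-\alpha$ throughout the model has expected length at least $2H/(6M)$ when all outcomes are Bernoulli$(1/2)$.*

*(c) With probability at least $1-\alpha$, $C_\alpha$ contains the sharp bounds for $\beta^\star$ determined by the laws in the nonempty cells. If the sizes of these cells tend to infinity with everything else fixed, then for each $\epsilon>0$ the probability that $C_\alpha$ extends more than $\epsilon$ beyond those bounds tends to zero.*

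Part (b) makes no requirement on the number of studies, their sizes or their covariate overlap. By part (c), the strict improvement in Theorem 2(b) is realized by a confidence interval in large samples.

## 5 Analysis of the Two Examples

In the first example, let $U$ be a fair coin. The population with $Y(1)=U$, $Y(0)=1-U$ and recruitment weights 1.2 and 0.8 reproduces the RCT, with $\Gamma_1=1.5$. The population with $Y(1)=Y(0)=U$ and treatment probabilities 0.6 and 0.4 reproduces the OS, with $\Gamma_2=2.25$. Both have $\mu_1=\mu_0=1/2$. Intersecting the separate bounds therefore retains a zero effect, even if it is done arm by arm.

Inequality (4), however, gives $|\beta-0.2|\le(b_1^{-2}+4b_2^{-2})^{-1/2}$. At these parameters the right side is $(24+25)^{-1/2}=1/7$, so $\beta\ge0.057$. The effect remains positive at $(\Gamma_1,\Gamma_2)=(1.75,3)$, where $b_1^{-2}+4b_2^{-2}>26.3$.

In the second example, Proposition 1 gives $\beta^-=1-2\Lambda(0.4)$, where $\Lambda=\Lambda_0=\Lambda_1$. Let $N\sim\mathrm{Bin}(K,1/2)$. By symmetry, $\Lambda(v)=1/2$ at $v=(1-E|2N/K-1|)/2$. Also $E|2N/K-1|=\binom{2m}{m}4^{-m}$ with $m=\lfloor K/2\rfloor$. Hence $\beta^->0$ exactly when this last quantity is below 0.2. It equals $0.209\ldots$ for $K=15$ and $0.196\ldots$ for $K=16$.

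These conclusions require the studies to concern one population given $X$, up to the biases in Assumption 1. Values $\rho_{jk}<1$ are substantive assumptions and should be varied like $\Gamma_k$. Theorem 5 also uses bounded outcomes, exact matching and known propensity scores. The exact program of Theorem 1 grows exponentially with $K$, whereas (5) and (7) have polynomial size for the choices of $\mathcal K$ above.

# Supplementary Materials

We use the following form of Sion's minimax theorem. For a function that is affine and continuous in each of two arguments, a maximum over a compact convex set may be interchanged with an infimum over a convex set.

## S1 Preliminary lemmas

**Lemma S1.** *For each study:*

*(a) The largest variance of a score is $b^2$, and a two-valued score attains it. If $p=1/2$, then $[-b,b]$ is admissible.*

*(b) The interval $[-\kappa,\kappa]$ is admissible, so $\kappa\le b$.*

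*(c) An admissible interval has length at most $\min(\Gamma-1,1/q)$.*

**Proof.** Part (c) follows from the definition. For a centered $s\in[-l,u]$, the inequality $E(s+l)(u-s)\ge0$ gives $Es^2\le lu$, with equality if $s$ takes only the two end values. Admissibility gives $qlu\le1$. The cases $\Gamma=1$ and $\Gamma=\infty$ are now immediate.

Otherwise put $A=1+(\Gamma-1)p$ and $B=1+(\Gamma-1)(1-p)$. Then $A+B=\Gamma+1$, $AB=\Gamma+q(\Gamma-1)^2$, and (3) reads
$$Au+Bl\le(\Gamma-1)(1+qlu).$$
This holds for $l=u=\kappa$, which proves (b).

With $x=\sqrt{lu}$, the same inequality implies $2\sqrt{AB}\,x/(1+qx^2)\le\Gamma-1$. The left side increases on $qx^2\le1$ and equals $\Gamma-1$ at $x=b$, where $qb^2<1$. Hence $lu\le b^2$.

The choice $u=b\sqrt{B/A}$, $l=b\sqrt{A/B}$ gives equality in (3). The factors $1-pu$ and $1-(1-p)l$ then have a positive product. They are not both negative, because $qlu<1$. So this interval is admissible, and it is symmetric when $p=1/2$. Q.E.D.

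**Lemma S2.** *(a) In every population, the array $(\mu_{kz}-\mu_z)$ belongs to $\frac12\mathcal H$.*

*(b) Let $h\in\mathcal H$, and let $\tau,\mu_0,\mu_1$ satisfy $gM|\tau|\le\min(\mu_z,1-\mu_z)$ for both $z$. Then some population with binary outcomes has $EY(z)=\mu_z$ and $\mu_{kz}=\mu_z+\tau h_{kz}$ for all $k,z$.*

**Proof.** (a) In $L^2$, take $\mathbf v_z=2\{Y(z)-\mu_z\}$. Take $\mathbf u_k=s_k/b_k$, interpreted as zero if $b_k=0$, and add a component in a new orthogonal direction to make it a unit vector. Now use (2), Lemma S1 and Assumption 2.

(b) Represent $h$ by vectors, and extend each $\mathbf v_z$ to unit length in a new direction. Let $\gamma=\log(1+\sqrt2)$, so that $\sinh\gamma=1$. Following Krivine (1979), set
$$\mathbf u_k'=\bigoplus_{m\ge0}\sqrt{\tfrac{\gamma^{2m+1}}{(2m+1)!}}\ \mathbf u_k^{\otimes(2m+1)},\qquad\mathbf v_z'=\bigoplus_{m\ge0}(-1)^m\sqrt{\tfrac{\gamma^{2m+1}}{(2m+1)!}}\ \mathbf v_z^{\otimes(2m+1)}.$$
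These are unit vectors, and
$$\langle\mathbf u_k',\mathbf v_z'\rangle=\sin(\gamma\langle\mathbf u_k,\mathbf v_z\rangle),\qquad|\langle\mathbf u_j',\mathbf u_k'\rangle|=\sinh(\gamma|\langle\mathbf u_j,\mathbf u_k\rangle|)\le\rho_{jk},$$
where the last step uses the convexity of $\sinh$ on $[0,\gamma]$.

Take centered jointly normal variables whose covariance is the Gram matrix of these vectors, and let $\xi_k$ and $\zeta_z$ be their signs. The signs of two standard normals with correlation $r$ have correlation $(2/\pi)\arcsin r$. Thus $E\xi_k\zeta_z=\langle\mathbf u_k,\mathbf v_z\rangle/g$ and $|E\xi_j\xi_k|\le\rho_{jk}$. Uncorrelated blocks of normal variables are independent.

The scores $s_k=(b_k/M)\xi_k$ therefore satisfy Assumption 2. They satisfy Assumption 1 because $|s_k|\le\kappa_k$. Given the signs, draw $Y(z)$ from the Bernoulli law with mean $\mu_z+gM\tau\zeta_z\in[0,1]$. Equation (2) gives $\mu_{kz}-\mu_z=\tau h_{kz}$. Q.E.D.

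**Lemma S3.** *Let $\xi_1,\dots,\xi_K$ be independent and centered, with $|\xi_k|\le B$. Let $\theta$ be a unit vector with $\max_k|\theta_k|\le\eta$. Put $S=\sum_k\theta_k\xi_k$, and let $G$ be standard normal.*

*(a) If every $E\xi_k^2\le1$, then $|E(S1_A)|\le\mathcal I(\Pr A)+B\eta$ for every event $A$.*

*(b) Suppose every $E\xi_k^2=1$, and let $\chi$ be bounded with two bounded derivatives. For any $m\in\mathbb R$ and $\omega\in\mathbb R^K$, there is a function $\psi$ of $\xi$ with $E\psi=m$, $E(\psi\xi)=\omega$ and*
$$\|\psi-\chi(S)\|_\infty\le C\big[\eta+|m-E\chi(G)|+\|\omega-\theta E\{G\chi(G)\}\|\big],$$
*where $C$ depends only on $B$ and $\chi$.*

**Proof.** Goldstein (2010) proves that a sum of independent centered variables $V_k$, with total variance $\sigma^2>0$, is within $L^1$ Wasserstein distance $\sum_kE|V_k|^3/\sigma^2$ of $\sigma G$. So, after enlarging the probability space, $E|S-\sigma G|\le B\eta$ with $\sigma=\operatorname{sd}(S)\le1$. Among events of a given probability, $|E(G1_A)|$ is largest for a tail event, where it equals $\mathcal I(\Pr A)$. This proves (a).

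For (b), the same coupling gives $E\chi(S)=E\chi(G)+O(\eta)$ and $E\chi'(S)=E\chi'(G)+O(\eta)$. Integration by parts gives $E\chi'(G)=E\{G\chi(G)\}$. Expanding $\chi(S)$ about $S-\theta_k\xi_k$, which is independent of $\xi_k$, gives
$$E\{\xi_k\chi(S)\}=\theta_kE\chi'(S)+O(\theta_k^2).$$
Hence $\|E\{\xi\chi(S)\}-\theta E\{G\chi(G)\}\|=O(\eta)$.

It remains to correct these moments exactly. We show that for each $\delta\in\mathbb R^{K+1}$ there is $\psi_0$ with $E\psi_0=\delta_0$, $E(\psi_0\xi_k)=\delta_k$ and $\|\psi_0\|_\infty\le C\|\delta\|$.

Let $V=t_0+\sum_kt_k\xi_k$. Expanding the fourth moment gives $\|V\|_4\le C_1\|V\|_2$, with $C_1$ depending only on $B$. Hölder's inequality $\|V\|_2\le\|V\|_1^{1/3}\|V\|_4^{2/3}$ then gives $\|t\|=\|V\|_2\le C_1^2\|V\|_1$. So the functional $V\mapsto\sum_{k\geq 0}t_k\delta_k$ has norm at most $C_1^2\|\delta\|$ on this subspace of $L^1$. Its Hahn–Banach extension is represented by the required $\psi_0\in L^\infty$. Take $\psi=\chi(S)+\psi_0$, with $\delta$ equal to the errors in the moments. Q.E.D.

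## S2 Proofs of the technical results

### S2.1 Proof of Theorem 1

Take any population, with $s_k$ in an admissible interval $[-l_k,u_k]$. Using independent uniform variables, round each $s_k$ to an endpoint $s_k'$ in such a way that its conditional mean, given the original scores and the outcomes, is $s_k$.

This preserves (1) and $\beta$. It preserves the covariances between different scores and does not decrease their variances. It also preserves independence between blocks of scores. So both assumptions still hold.

It therefore suffices to consider an element of $\mathcal T$ together with conditional laws $Q_{tz}$ of $Y(z)$ given $t$. The set $\mathcal T$ is bounded by Lemma S1(c). It is closed, because admissibility and the moment conditions are closed conditions and independence is preserved under weak limits. The laws on $[0,1]$ form a weakly compact set. We conclude:

(S1) *These reduced populations form a compact set, on which $\beta$ and the laws (1) are weakly continuous.*

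In particular, the sharp bounds are attained.

For a fixed element of $\mathcal T$ the two arms separate. In arm $z$, consider
$$\sum_k\int f_k\,dP_{kz}+\sum_t\nu(t)\int\Big[c_zy-\sum_k\{1+d_{kz}s_k(t)\}f_k(y)\Big]Q_{tz}(dy).$$
Its infimum over $f$ is $c_z\mu_z$ if (1) holds, and is $-\infty$ otherwise. Its maximum over the $Q_{tz}$ is the bracket in the theorem. The minimax theorem completes the proof. Q.E.D.

### S2.2 Proof of Theorem 2

**(a)** By (2),
$$\beta_1-\beta=\operatorname{cov}\{Y(1)-Y(0),s_1\},\qquad\beta_2-\beta=\operatorname{cov}\{(1-p)Y(1)+pY(0),s_2\}.$$
Apply the Cauchy–Schwarz inequality and Lemma S1(a) to each covariance. Then use the identity
$$p(1-p)\operatorname{var}\{Y(1)-Y(0)\}+\operatorname{var}\{(1-p)Y(1)+pY(0)\}=(1-p)\sigma_1^2+p\sigma_0^2.$$

**(b)** We treat the upper bound; the lower bound is the same with $-c$ in place of $c$.

First consider study $k$ alone, with a fixed nonconstant two-valued score indexed by $t\in\{0,1\}$ with law $\nu$. The weights $w_{tz}=1+d_{kz}s_k(t)$ satisfy $w_{0z}\ne w_{1z}$, and they are positive because $\Gamma_k<\infty$. Choosing compatible conditional laws of $Y(z)$ amounts to splitting $P_{kz}=F_0+F_1$ into measures with masses $\nu(t)w_{tz}$. The resulting mean is $\mu_z=\sum_t\int y\,dF_t/w_{tz}$.

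Thus $c_z\mu_z$ is a strictly monotone affine function of $\int y\,dF_1$. Since $P_{kz}$ has no atoms, the unique optimal split takes $F_1$ to be the restriction of $P_{kz}$ to a half-line. The proportional split gives $\mu_z=\mu_{kz}$ and is not optimal. Hence $\beta^+_{(k)}>\sum_zc_z\mu_{kz}$.

Now suppose $\beta^+=\beta^+_{(k)}$. By Theorem 1, a jointly compatible population with two-valued scores attains this value. Its score $s_k$ is nonconstant, since otherwise $\beta=\sum_zc_z\mu_{kz}$. Both of its splits must be optimal, since otherwise study $k$ alone would allow a larger value. So there are bounded functions $f_0,f_1$ with
$$s_k=f_1\{Y(1)\}=f_0\{Y(0)\}\quad\text{almost surely}.$$
Let $j$ be the other study. Integrating $f_z$ against $P_{jz}=P_{kz}$ and using (1) gives
$$d_{jz}\,E(s_js_k)=d_{kz}\,E(s_k^2),\qquad z=0,1.$$
For $z=1$ the two coefficients have the same sign, so $E(s_js_k)>0$. For $z=0$ they have opposite signs, so $E(s_js_k)<0$. This is a contradiction.

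If instead $\rho_{12}=0$, the last display is already impossible for any one arm with $c_z\neq0$. This proves the remark after the theorem.

**(c)** The RCT weights are positive, so both potential outcomes are binary. Replacing each $Y(z)$ by $1-Y(z)$ shows that $\beta^-=-\beta^+$.

Let $r_+=\Pr\{Y(1)>Y(0)\}$, $r_-=\Pr\{Y(1)<Y(0)\}$ and $r=r_++r_-$. Since $\beta_1=0$, we have $r_+\le\Gamma_1r_-$ and $r_-\le\Gamma_1r_+$. Therefore $|\beta|\le\kappa_1r$.

Put $V=Y(1)+Y(0)-1$. Then $E|V|=1-r$, and (2) gives $|EV|\le b_2/2$. Since $\beta_2=0$, Lemma S1(c) gives
$$|\beta|=\tfrac12|\operatorname{cov}(V,s_2)|\le\tfrac14(\Gamma_2-1)E|V-EV|\le\tfrac14(\Gamma_2-1)(1-r+b_2/2).$$
Combining the two bounds,
$$\beta^+\{1/\kappa_1+4/(\Gamma_2-1)\}\le1+b_2/2.$$

Conversely, let $\beta=(1/\kappa_1+2/b_2)^{-1}$, $r=\beta/\kappa_1$ and $r_\pm=(r\pm\beta)/2$. Give each of the events $V=1$ and $V=-1$ probability $(1-r)/2=\beta/b_2$. Let the recruitment weight be proportional to $\Gamma_1$ when $Y(1)<Y(0)$, and to 1 otherwise. Let $s_2=-b_2V$, which is allowed by Lemma S1(a).

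Since $r_+=\Gamma_1r_-$, both RCT arms are Bernoulli$(1/2)$. Also $\mu_1=(1+\beta)/2$, $\mu_0=(1-\beta)/2$ and $\operatorname{cov}\{Y(z),s_2\}=-\beta$, so both OS arms are Bernoulli$(1/2)$. Hence $\beta^+\ge(1/\kappa_1+2/b_2)^{-1}$.

For the RCT alone, the same construction with $r=1$ shows that $\beta^+_{(1)}=\kappa_1$. For the OS alone, the construction with 1 in place of $\kappa_1$, together with the Cauchy–Schwarz inequality, gives $(1+2/b_2)^{-1}\le\beta^+_{(2)}\le b_2/2$. The result follows because $b_2\sim(\Gamma_2-1)/2$ as $\Gamma_2\to1$. Q.E.D.

### S2.3 Proof of Theorem 3

**(a)** We have $\sum a_{kz}\mu_{kz}-\beta=\sum a_{kz}(\mu_{kz}-\mu_z)$. By Lemma S2(a), this is at most $W$ in absolute value.

**(b)** Interchange the minimum and maximum in (5). The infimum over $a$ is finite only if $h_{kz}$ does not depend on $k$. Hence
$$2W=\max\Big\{\sum_zc_z\delta_z:\ \text{the array }h_{kz}=\delta_z\text{ belongs to }\mathcal H\Big\}.\tag{S2}$$
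A maximizer has $|\delta_z|\le\min_kb_k\le M$. For $|\tau|=1/\{2(gM+\min_kb_k)\}$, Lemma S2(b) gives populations with $\mu_z=\frac12-\tau\delta_z$ and every $\mu_{kz}=\frac12$. The two signs of $\tau$ give values of $\beta$ that differ by $4W|\tau|$.

**(c)** If $\rho\equiv0$, the $\mathbf u_k$ are orthonormal. The constraint in (S2) is then $\delta_z^2\sum_kb_{kz}^{-2}\le1$ for each $z$.

**(d)** Suppose $(\delta_1,\delta_0)$ is feasible in (S2). Replace $(\mathbf v_1,\mathbf v_0)$ by $(-\mathbf v_0,-\mathbf v_1)$, and change the sign of $\mathbf u_k$ for every OS. This shows that $(-\delta_0,-\delta_1)$ is feasible. By convexity, $W$ is the largest $\delta$ for which $(\delta,-\delta)$ is feasible.

Take vectors representing $(\delta,-\delta)$, and put $\mathbf v_\pm=(\mathbf v_1\pm\mathbf v_0)/2$. Then $\langle\mathbf u_k,\mathbf v_-\rangle=\delta\sqrt{w_k}$ for an RCT and $\langle\mathbf u_k,\mathbf v_+\rangle=\delta\sqrt{w_k}$ for an OS. By the parallelogram law, $\mathbf v=\mathbf v_-\oplus\mathbf v_+$ has norm at most 1.

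Assign $\mathbf u_k\oplus0$ to each RCT and $0\oplus\mathbf u_k$ to each OS. These unit vectors are orthogonal for nonadjacent vertices of $\mathcal G$, and their inner products with $\mathbf v$ are $\delta\sqrt{w_k}$. Therefore $\delta\le\vartheta^{-1/2}$.

Conversely, take vectors attaining $\vartheta$. Replace $\mathbf u_k$ by $t_k\mathbf u_k+\sqrt{1-t_k^2}\,\mathbf e_k$, with new orthonormal directions $\mathbf e_k$ and suitable $t_k\in[-1,1]$, so that $\langle\mathbf u_k,\mathbf v\rangle=\sqrt{w_k/\vartheta}$. The RCT vectors and the OS vectors span orthogonal subspaces. Let $\mathbf v_R$ and $\mathbf v_O$ be the projections of $\mathbf v$ on these subspaces. Then $\mathbf v_1=\mathbf v_O+\mathbf v_R$ and $\mathbf v_0=\mathbf v_O-\mathbf v_R$ have norm at most 1 and represent $(\vartheta^{-1/2},-\vartheta^{-1/2})$. Q.E.D.

### S2.4 Proof of Theorem 4

The condition on $D$ gives $b_k\le\sqrt D$. It also gives $|s_k|\le2Db_k$. Indeed, by Lemma S1(b) and (c), $|s_k|/b_k$ is at most $\Gamma_k+1$ when $\Gamma_k\le D$. Otherwise $4\le 1/q_k\le D<\Gamma_k$, and the ratio is at most $D(D+1)/(D-1)$.

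Fix an arm and drop the index $z$ from $Y,\mu,R,\theta$ and $\bar P$. Put $\xi_k=d_{kz}s_k/b_{kz}$ and $\eta=\max_k\theta_k$. Then $R\le\eta\sqrt D\to0$.

In each construction below we use independent scores with the maximal variances $b_k^2$. The same scores serve both arms, and the two outcomes are drawn independently given the scores. It is therefore enough to bound $\mu$ in one arm and to attain both bounds with these scores.

**(a)** With $S=\sum_k\theta_k\xi_k$, equation (1) gives
$$\bar P((y,1])-\Pr(Y>y)=R\,E[S\,1\{Y>y\}].$$
The right side is at most $R$ in absolute value. By Lemma S3(a) and the uniform continuity of $\mathcal I$, its absolute value is also at most $R[\mathcal I\{\bar P((y,1])\}+o(1)]$. Integrating over $y$ proves (6).

Now suppose the studies agree, with distribution function $F$ in this arm. Fix an integer $N$, a number $r\in(0,1)$ and a sign $\epsilon$. Let $A_j=((j-1)/N,j/N]$, let $m_j=N\int_{A_j}\Phi^{-1}$, and define
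$$\chi_j(s)=r\Big[N\Pr\big\{\Phi\big(-\epsilon rs+\sqrt{1-r^2}\,G\big)\in A_j\big\}-1\Big].$$
These functions are smooth with bounded derivatives. They sum to zero and satisfy
$$\chi_j\ge-r,\qquad E\chi_j(G)=0,\qquad E\{G\chi_j(G)\}=-\epsilon r^2m_j.$$
For $j<N$, Lemma S3(b) gives functions $\psi_j$ with
$$E\psi_j=\epsilon r^2Rm_j,\qquad E(\psi_j\xi)=-\epsilon r^2m_j\theta,\qquad\|\psi_j-\chi_j(S)\|_\infty=O(\eta).$$
Since $\sum_jm_j=0$, the same holds for $\psi_N=-\sum_{j<N}\psi_j$. For small $\eta$, every $\psi_j\ge-1$.

Given the scores, choose $j$ with probability $(1+\psi_j)/N$, draw $V$ uniformly from $A_j$, and set $Y=F^{-1}(V)$. For every study,
$$E\{(1+b_{kz}\xi_k)(1+\psi_j)\}=1+\epsilon r^2m_j(R-b_{kz}\theta_k)=1.$$
So $V$ is uniform under each study's weights, and the population is exactly compatible.

Let $m(v)=m_j$ on $A_j$. Then
$$\mu-\bar\mu=\epsilon R\int_0^1F^{-1}(v)\,r^2m(v)\,dv.$$
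Fubini's theorem gives $\int F^{-1}\Phi^{-1}=J(\bar P)$. Since $0\le F^{-1}\le1$, the integral in the display differs from $J(\bar P)$ by at most $\|r^2m-\Phi^{-1}\|_1$. This error does not depend on $F$, and it tends to zero as $N\to\infty$ and $r\to1$.

**(b)** We may take $Y$ to be binary, since replacing it by a Bernoulli$(Y)$ draw changes neither $\mu$ nor the observed laws. Write $m=m_z$ and $Q=Q_z$. For $\mu=\bar\mu+Rt$, put
$$\omega_k=\frac{\mu_k-\mu}{b_{kz}}=\frac{\mu_k-\bar\mu}{b_{kz}}-t\theta_k.$$
The two vectors on the right are orthogonal. So for bounded $t$ we have $\|\omega\|^2=Q+t^2+o(1)$ and $\max_k|\omega_k|\to0$.

In a compatible population, $\omega=E(Y\xi)$, and Bessel's inequality gives $|t|\le\|\omega\|\le1/2$. If $t^2\ge\mathcal I(m)^2-Q$, then $\|\omega\|$ is bounded away from zero. Lemma S3(a), with direction $\omega/\|\omega\|$ and event $\{Y=1\}$, then gives $\|\omega\|\le\mathcal I(m)+o(1)$. In either case $t^2\le\mathcal I(m)^2-Q+o(1)$.

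Conversely, fix $t\ne0$ with $\ell=(Q+t^2)^{1/2}<\mathcal I(m)$, and choose $r$ with $\ell/\mathcal I(m)<r<1$. The function
$$\chi(s)=m+\frac{\ell}{r\mathcal I(m)}\Big[\Pr\big\{rs+\sqrt{1-r^2}\,G>\Phi^{-1}(1-m)\big\}-m\Big]$$
takes values in a compact subinterval of $(0,1)$. It satisfies $E\chi(G)=m$ and $E\{G\chi(G)\}=\ell$. Lemma S3(b), with direction $\omega/\|\omega\|$, eventually gives $\psi\in(0,1)$ with $E\psi=\mu$ and $E(\psi\xi)=\omega$. Drawing $Y$ from Bernoulli$(\psi)$ gives a compatible population with mean $\bar\mu+Rt$. Q.E.D.

### S2.5 Proof of Proposition 1

Round the scores as in Section S2.1, using the interval $[-1/(1-p),1/p]$. Each $e_k$ then becomes a Bernoulli$(p)$ variable, and these variables are independent. Let $N\sim\mathrm{Bin}(K,r_z)$ count the studies that would assign the unit to arm $z$.

The average of the $K$ weights in (1) is $\bar w=N/(Kr_z)$, and
$$E[\bar w\,1\{N\le j\}]=\Pr\{\mathrm{Bin}(K-1,r_z)<j\}=:v_j.$$
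By the Neyman–Pearson lemma, every event $A$ satisfies $\Pr(A)\le\Lambda_z\{E(\bar w1_A)\}$. Taking $A=\{Y(z)>y\}$ and integrating over $y$ gives the bound.

To attain it, set $Y(z)=1$ when $N=0$. When $N=j\ge1$, draw $V$ uniformly from $(v_{j-1},v_j)$ and let $Y(z)$ be the $(1-V)$ quantile of $P_z$. By symmetry, each study's weight has conditional mean $\bar w$ given $N$. So $V$ is uniform under each study's weights, and the population is compatible. Equality holds in the Neyman–Pearson bound for every $y<1$. The law of the scores is the same for both arms and both directions, so the constructions can be combined. Q.E.D.

### S2.6 Proof of Theorem 5

**(a)** Decompose the error as
$$\hat\beta-\beta^\star=\sum_{i,z}\Big(\sum_ka_{ikz}-c_{iz}\Big)\big(\mu_{iz}-\tfrac12\big)+\sum a_{ikz}(\mu_{ikz}-\mu_{iz})+\sum a_{ikz}(\bar Y_{ikz}-\mu_{ikz}).$$
By the symmetry of $\mathcal K$ and Lemma S2(a), the first two terms are bounded in absolute value by half of the first two terms of (7). By Hoeffding's inequality, the third exceeds half of the last term of (7) in absolute value with probability at most $2\exp(-t_\alpha^2/2)=\alpha$.

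**(b)** Let $\mathcal E=\{e:\sum n_{ikz}e_{ikz}^2\le t_\alpha^2\}$, indexed by the nonempty cells. The bracket in (7) equals the maximum, over $\delta\in\mathcal K$, $h_i\in\mathcal H_i$ and $e\in\mathcal E$, of
$$\sum c_{iz}\delta_{iz}-\sum a_{ikz}(\delta_{iz}-h_{ikz}-e_{ikz}).$$
By the minimax theorem, there are such $\delta,h,e$ with $\sum c_{iz}\delta_{iz}=2H$ and $\delta_{iz}=h_{ikz}+e_{ikz}$ in every nonempty cell.

Let $\tau_0=1/\{2(gM+1)\}<0.18$. For $|\tau|\le\tau_0$, apply Lemma S2(b) in each matched set, with $\mu_{iz}=\frac12+\tau\delta_{iz}$ and biases $-\tau h_{ikz}$. The result belongs to the model, since $2\tau\delta\in\mathcal K$. Its target is $\beta^\star(\tau)=\beta^\star(0)+2H\tau$. Its data law $\mathbb P_\tau$ consists of independent Bernoulli$(\frac12+\tau e_{ikz})$ outcomes.

We have $|e_{ikz}|\le1+M$, so $4\tau^2e_{ikz}^2\le4/(g+1)^2<0.52$. Since $-\log(1-x)\le1.5x$ on $[0,0.52]$,
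$$\mathbb E_\tau\Big(\frac{d\mathbb P_0}{d\mathbb P_\tau}\Big)^2=\prod(1-4\tau^2e_{ikz}^2)^{-n_{ikz}}\le\exp(6\tau_0^2t_\alpha^2)\le(2/\alpha)^{2/5}.$$
For any valid confidence set $C$, the Cauchy–Schwarz inequality gives
$$\mathbb P_0\{\beta^\star(\tau)\notin C\}\le\alpha^{1/2}(2/\alpha)^{1/5}<\tfrac12.$$
As in Pratt (1961), integrate the probability of inclusion over the values $\beta^\star(\tau)$, which fill an interval of length $4H\tau_0$. The expected length of $C$ under $\mathbb P_0$ is at least $2H\tau_0\ge2H/(6M)$.

**(c)** The empirical distribution function $F_n$ of $n$ independent observations from $F$ satisfies $\Pr(\sup|F_n-F|>x)\le2e^{-2nx^2}$ (Massart, 1990). So all bands cover with probability at least $1-\alpha$. On that event, every compatible population contributes to $C_\alpha$.

As the cell sizes grow, all laws in the bands approach the true laws uniformly, in probability. It therefore suffices to exclude a sequence of populations whose laws (1) converge to the true laws while $\beta^\star$ stays more than $\epsilon$ outside the sharp bounds. By the rounding argument of Section S2.1, we may take these populations to be reduced. By (S1) and the closedness of $\mathcal K$, a subsequence converges to a compatible population whose target lies outside the sharp bounds. This is impossible. Q.E.D.
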